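# First-order convergence of the L1 method for fractional diffusion problems governed by maximal monotone operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze implicit time stepping for the inclusion $\partial^\alpha(u-u_0)+Au\ni f$, where $0<\alpha<1$ and $A$ is an arbitrary maximal monotone operator on a Hilbert space. No smoothness of $A$ or of the solution is assumed. For $u_0$ in the domain of $A$, we prove that the L1 method with step $\tau$ has error $O(\tau t^{\alpha-1})$ at time $t$, as it does for linear problems. For gradient flows with data of finite energy, the error is $O(\tau^{1-\alpha/2}t^{\alpha-1})$. For all data in the closure of the domain, it is $O(\tau^{1-\alpha}t^{\alpha-1})$. The three rates are sharp. Up to a logarithm, they also hold for the Grünwald–Letnikov method and the product rectangle rule. The order previously available for general fractional gradient flows was $\alpha/2$.

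## 1 Introduction

This paper determines the rate of convergence of the L1 method, and of two related methods, for the nonlinear sub-diffusion problem
$$
\partial^\alpha(u-u_0)+Au\ni f\quad\text{in }(0,T],\qquad 0<\alpha<1. \tag{1.1}
$$
Here $A$ is a maximal monotone, possibly multivalued, operator on a real separable Hilbert space $H$ with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The fractional integral and derivative are
$$
\mathcal I^\beta v(t):=\int_0^t\omega_\beta(t-s)v(s)\,ds,\qquad \partial^\alpha v:=\frac{d}{dt}\mathcal I^{1-\alpha}v,
$$
where $\omega_\beta(t):=t^{\beta-1}/\Gamma(\beta)$ for $t>0$ and $\omega_\beta(t):=0$ for $t\le0$.

When $A=\partial\Phi$ for a proper, convex and lower semicontinuous $\Phi$, problem (1.1) is a fractional gradient flow. Examples are the time-fractional obstacle, Stefan, porous medium, $p$-Laplace and total variation flows. Variational inequalities with convection give operators that are not subdifferentials. The existence theory is developed in [1, 4, 8]. Solutions typically have little regularity, even for smooth data. For instance, $u'$ can jump when $u$ reaches an obstacle.

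We recall what is known about time discretizations. For $\alpha=1$ and $u_0\in D(A)$, the backward Euler method converges with order $1/2$ [6], and this is best possible for general maximal monotone operators. For subdifferentials the order is one [21, 22]. For $\alpha<1$ and linear sectorial $A$, the error of the L1 method is $O(\tau t^{\alpha-1})$ [9]; see also [20, 23]. Semilinear problems are treated in [2, 10] and more recently in [12, 25], and nondegenerate quasilinear problems in [11]. These analyses use Laplace transforms or bounds on higher time derivatives of $u$. Neither tool is available for (1.1).

The works closest to ours are those of L. Li and Liu [14] and of W. Li and Salgado [15], who study the product rectangle rule for fractional gradient flows. Without smoothness assumptions on $\Phi$, the order obtained in [15] for $u_0\in D(\Phi)$ is $\alpha/2$, uniformly in time and on arbitrary meshes. To our knowledge, it has remained open whether the first-order estimates of [21, 22] have a fractional counterpart.

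We show that they do, and that $A$ need not be a subdifferential. For the L1 method with uniform steps and $f=0$, Theorem 1 gives
$$
\|u(t_n)-U_n\|\le C\,\tau^{1-\alpha}\,t_n^{\alpha-1}\,\|U_1-u_0\|,
$$
where $C$ depends on $\alpha$ alone. At positive times this yields order $1$ for $u_0\in D(A)$, order $1-\alpha/2$ for $u_0\in D(\Phi)$, and order $1-\alpha$ for every $u_0\in\overline{D(A)}$. Proposition 2 shows that none of these can be improved. The first and third statements have no analogue for $\alpha=1$.

The idea of the proof comes from the analysis by Cockburn and Mustapha [5] of hybridizable discontinuous Galerkin (HDG) methods for linear fractional diffusion. They exploit the fact that $\partial^\alpha$ is coercive and continuous in one and the same seminorm:
$$
|v|_\alpha^2:=\int_0^T v\,\partial^\alpha v\,dt\ge0,\qquad \int_0^T v\,\partial^\alpha w\,dt\le \frac{|v|_\alpha|w|_\alpha}{\cos(\alpha\pi/2)} . \tag{1.2}
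$$
They apply this to the error equation and to its time derivative, and use a dual problem to obtain estimates at a fixed time. Inequality (1.2) asks nothing of the spatial operator, which makes it suitable for (1.1). Coercivity, applied to the differenced scheme, controls half a fractional derivative of the discrete velocity. Continuity then lets us move the other half from the residual onto the error. To get pointwise estimates, we prove a weighted form of (1.2). The weights are the fundamental solutions of $\partial^\alpha$ and of its adjoint.

Section 2 defines the methods, and Section 3 establishes the weighted coercivity and continuity properties. Section 4 contains the error estimates. Section 5 proves their sharpness and extends them to Lipschitz perturbations. We close with some remarks in Section 6.

## 2 The time-stepping methods

Let $\tau:=T/N$ and $t_n:=n\tau$. Given weights $(b_i)_{i\ge0}$ with $b_0>0$, we set $U_0:=u_0$ and determine $U_n$ and $\xi_n$ from
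$$
\tau^{-\alpha}\sum_{j=1}^n b_{n-j}(U_j-U_{j-1})+\xi_n=f(t_n),\qquad \xi_n\in AU_n,\qquad 1\le n\le N. \tag{2.1}
$$
Each step is one evaluation of the resolvent $J_\mu:=(I+\mu A)^{-1}$ with $\mu=\tau^\alpha/b_0$, so (2.1) is uniquely solvable. We write $U(t)$ for the piecewise linear interpolant of the $U_n$.

Let $b(\zeta):=\sum_i b_i\zeta^i$, and define
$$
a_i:=b_{i-1}-b_i\quad(i\ge1),\qquad p(\zeta)=\sum_{i\ge0}p_i\zeta^i:=\frac1{(1-\zeta)\,b(\zeta)} .
$$
The $p_i$ are the complementary kernels of [16]. We have three methods in mind:

- the *L1 method* [17], with $b_i=\beta_i:=\omega_{2-\alpha}(i+1)-\omega_{2-\alpha}(i)$;
- the *Grünwald–Letnikov method* [18], with $b(\zeta)=(1-\zeta)^{\alpha-1}$;
- the *product rectangle rule* [14, 15], with $p_i=\omega_{1+\alpha}(i+1)-\omega_{1+\alpha}(i)$.

A sequence $(c_i)$ is *completely monotone* if its iterated differences alternate in sign or, equivalently, if $c_i=\int_{[0,1]}x^i\,d\varrho(x)$ for a nonnegative measure $\varrho$. We assume throughout that
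$$
(b_i)\text{ is completely monotone},\qquad b_i-\beta_i=O(i^{-1-\alpha}),\qquad \sum_{i\ge0}(b_i-\beta_i)=0. \tag{2.2}
$$
We shall use the following theorem from [13]: if $(c_i)_{i\ge0}$ is completely monotone and $c_0>0$, then
$$
\frac1{c(\zeta)}=\frac1{c_0}-\sum_{i\ge1}r_i\zeta^i\quad\text{with }(r_i)_{i\ge1}\text{ completely monotone}. \tag{2.3}
$$

Let us check (2.2) for the three methods. For the L1 method, $\beta_i=\int_i^{i+1}\omega_{1-\alpha}$ and $\omega_{1-\alpha}$ is a completely monotone function. For the Grünwald–Letnikov method,
$$
b_i=\frac{\Gamma(i+1-\alpha)}{\Gamma(1-\alpha)\,i!}=\frac{\sin\pi\alpha}{\pi}\int_0^1x^{i-\alpha}(1-x)^{\alpha-1}dx,\qquad \sum_{i<n}b_i=\frac{\Gamma(n+1-\alpha)}{\Gamma(2-\alpha)\Gamma(n)},
$$
and Stirling's formula gives the last two conditions.

For the rectangle rule, $(p_i)$ is completely monotone and $p(1^-)=\infty$. By (2.3), the sequence $(a_i)$ is completely monotone, and hence so is $b_n=\sum_{i>n}a_i$. The moment representation shows that $p$ is analytic and has no zeros in $\mathbb C\setminus[1,\infty)$. In that domain, as $\zeta\to1$,
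$$
p(\zeta)=\frac{(1-\zeta)\,\mathrm{Li}_{-\alpha}(\zeta)}{\Gamma(1+\alpha)\,\zeta},\qquad \mathrm{Li}_{-\alpha}(\zeta)=\Gamma(1+\alpha)(-\log\zeta)^{-1-\alpha}+O(1);
$$
see [7, Theorem VI.7]. Therefore $b(\zeta)-(1-\zeta)^{\alpha-1}=O(|1-\zeta|^\alpha)$. A function analytic in the slit plane with this bound has Taylor coefficients $O(i^{-1-\alpha})$ [7, Theorem VI.3], and they sum to zero by Abel's theorem. So (2.2) follows from the Grünwald–Letnikov case.

From now on, $c$ and $C$ are positive constants that depend only on $\alpha$ and on the sequence $(b_i)$.

## 3 Properties of the operator $\partial^\alpha$

We abbreviate
$$
\omega:=\omega_\alpha,\qquad \nu(t):=\frac{\alpha\,t^{-1-\alpha}}{\Gamma(1-\alpha)},\qquad \Delta_\sigma v(t):=v(t)-v(t-\sigma).
$$
If $v$ is locally integrable, vanishes for $t<0$ and is $C^1$ for $t>0$, then Marchaud's formula holds:
$$
\partial^\alpha v(t)=\int_0^\infty\nu(\sigma)\,\Delta_\sigma v(t)\,d\sigma,\qquad t>0. \tag{3.1}
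$$
For $S>0$ we introduce the seminorm
$$
|w|_S^2:=\int_0^S\!\!\int_0^t\omega(s)\,\nu(t-s)\,\omega(S-t)\,\|w(t)-w(s)\|^2\,ds\,dt .
$$

### 3.1 Coercivity

Part (i) of the next lemma is classical. Part (ii) combines the pointwise identity used in [24] with Doob's device of dividing by a positive solution.

**Lemma 1.**

(i) *Let $e=\mathcal I^\alpha(G-\eta)$, where $G,\eta\in L^1(0,T;H)$ and $(\eta,e)\ge0$ a.e. Then $\|e\|\le\mathcal I^\alpha\|G\|$ a.e.*

(ii) *Let $e=\mathcal I^\alpha F$ with $F\in L^\infty(0,T;H)$, and put $w:=e/\omega$. Then, for $0<S\le T$,*
$$
\omega(S)\|w(S)\|^2+|w|_S^2\le2\int_0^S\omega(S-t)\,(F,w)\,dt .
$$

*Proof.* Suppose first that $F$ is smooth and vanishes near $t=0$, so that the same is true of $e=\mathcal I^\alpha F$.

Let $\psi(x):=(\delta^2+\|x\|^2)^{1/2}-\delta$. Convexity and (3.1) give $\partial^\alpha\psi(e)\le(F,\nabla\psi(e))$, and so $\psi(e)\le\mathcal I^\alpha(F,\nabla\psi(e))$. Since $\nabla\psi$ is continuous and bounded by one, this inequality extends by density to all $F\in L^1$. Take $F=G-\eta$. As $\nabla\psi(e)$ is a nonnegative multiple of $e$, we get $\psi(e)\le\mathcal I^\alpha\|G\|$. Letting $\delta\to0$ proves (i).

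Since $\mathcal I^{1-\alpha}\omega=1$, we have $\partial^\alpha\omega=0$ for $t>0$. Hence (3.1) gives
$$
\partial^\alpha(\omega w)(t)=\int_0^t\omega(s)\nu(t-s)\,\bigl(w(t)-w(s)\bigr)\,ds ,
$$
and the same formula holds with $\|w\|^2$ in place of $w$. Consequently,
$$
2(F,w)(t)=\partial^\alpha\bigl(\omega\|w\|^2\bigr)(t)+\int_0^t\omega(s)\nu(t-s)\|w(t)-w(s)\|^2ds .
$$
Applying $\mathcal I^\alpha$ gives (ii) with equality. For general $F$, approximate in $L^r$ with $1/\alpha<r<\infty$. Then $w$ converges uniformly, the right-hand side of (ii) converges, and Fatou's lemma applies on the left. ∎

We call $u$ a *strong solution* of (1.1) if $u=u_0+\mathcal I^\alpha(f-\xi)$ for some $\xi\in L^\infty(0,T;H)$ with $\xi(t)\in Au(t)$ a.e. The following result is of a known type [4, 8]. We include a proof of the form that we need.

**Proposition 1.** *If $u_0\in D(A)$ and $f$ is Lipschitz continuous, then (1.1) has a unique strong solution. The map $(u_0,f)\mapsto u$ has a unique continuous extension from $\overline{D(A)}\times C([0,T];H)$ to $C([0,T];H)$. The solutions for any two such pairs of data satisfy*
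$$
\|u-\tilde u\|\le\mathcal I^\alpha\bigl\|f-\tilde f+\omega_{1-\alpha}\,(u_0-\tilde u_0)\bigr\|\quad\text{a.e.} \tag{3.2}
$$

*Proof.* For strong solutions, (3.2) follows from Lemma 1(i) and $\mathcal I^\alpha\omega_{1-\alpha}=1$. It implies
$$
\|u-\tilde u\|\le\|u_0-\tilde u_0\|+\mathcal I^\alpha\|f-\tilde f\|.
$$
This gives uniqueness and the extension, and (3.2) passes to the limit.

For existence, let $A_\lambda$ be the Yosida approximation of $A$, and solve $u_\lambda=u_0+\mathcal I^\alpha(f-A_\lambda u_\lambda)$ by Picard iteration. Extend $u_\lambda$ by $u_0$, and $G:=f-A_\lambda u_0$ by zero, to negative times. Lemma 1(i) gives $\|\Delta_\delta u_\lambda\|\le\mathcal I^\alpha\|\Delta_\delta G\|$. Thus, for $t>\delta$,
$$
\Bigl\|\int_{t-\delta}^t(f-A_\lambda u_\lambda)\,ds\Bigr\|=\|\mathcal I^{1-\alpha}\Delta_\delta u_\lambda(t)\|\le\int_0^t\|\Delta_\delta G\|\,ds\le\delta\Bigl(\|f(0)-A_\lambda u_0\|+\int_0^T\|f'\|\,ds\Bigr).
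$$
Because $A_\lambda u_0$ is bounded, we obtain $\|A_\lambda u_\lambda\|\le B$ with $B$ independent of $\lambda$. It follows that
$$
(A_\lambda u_\lambda-A_\mu u_\mu,u_\lambda-u_\mu)\ge-2B^2(\lambda+\mu).
$$
By Lemma 1(ii), $u_\lambda$ converges uniformly to some $u$, and so does $J_\lambda u_\lambda$. Let $\xi$ be a weak-* limit point of $A_\lambda u_\lambda$. Then $\xi\in Au$ a.e., since $A$ induces a maximal monotone operator on $L^2(0,T;H)$ [3]. ∎

By *the solution* of (1.1) we mean the function provided by Proposition 1.

### 3.2 The discrete operator

**Lemma 2.** *The sequence $(p_i)$ is positive and nonincreasing, and*
$$
c\,(1+i)^{\alpha-1}\le p_i\le C(1+i)^{\alpha-1}\quad(i\ge0),\qquad p_{i-1}-p_i\le C\,i^{\alpha-2},\quad a_i\ge c\,i^{-1-\alpha}\quad(i\ge1).
$$

*Proof.* By (2.2), $b_i/\omega_{1-\alpha}(i)\to1$, and both $(b_i)$ and $(a_i)$ are nonincreasing. Hence $b_i$ is comparable to $(1+i)^{-\alpha}$. Also $i\,a_i\ge b_{i-1}-b_{2i-1}\ge c\,i^{-\alpha}$ for large $i$, and monotonicity extends the bound for $a_i$ to all $i\ge1$.

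The definition of $p$ means that $p_0=1/b_0$ and
$$
b_0p_n=\sum_{i=1}^na_ip_{n-i}\quad(n\ge1),\qquad \sum_{j=0}^nb_{n-j}p_j=1\quad(n\ge0). \tag{3.3}
$$
The first identity shows that $p_n>0$. By (2.3), the differences $p_{i-1}-p_i$ are nonnegative and nonincreasing. The second identity then gives $p_n\sum_{j\le n}b_j\le1$, which is the upper bound for $p_n$. With $n=km$, $k\ge2$ and $m\ge1$, it also gives
$$
1\le b_{n-m}\sum_{j<m}p_j+p_m\sum_{i\le n}b_i\le C(k-1)^{-\alpha}+C(km)^{1-\alpha}p_m .
$$
A fixed large $k$ yields the lower bound. Finally, $\tfrac i2(p_{i-1}-p_i)\le p_{\lfloor i/2\rfloor}$. ∎

Define $q(t):=p_{n-1}$ for $n-1<t\le n$, and $q(t):=0$ for $t\le0$. For $S>0$, $m=\lceil S\rceil$ and $1\le n\le m$, Lemma 2 implies
$$
q\le C\omega,\qquad\int_{n-1}^n\omega(S-t)\,dt\le Cp_{m-n},\qquad p_{m-n}\le C\omega(m-t)\quad(n-1<t<n). \tag{3.4}
$$
For sequences indexed by $n\ge1$, we set
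$$
DV_n:=b_0V_n-\sum_{j=1}^{n-1}a_{n-j}V_j,\qquad [v]_m^2:=\sum_{1\le j<n\le m}p_{j-1}\,a_{n-j}\,p_{m-n}\,\|v_n-v_j\|^2 .
$$
Since $D$ is convolution with the coefficients of $1/p(\zeta)$, we have
$$
V_m=\sum_{n=1}^mp_{m-n}\,DV_n . \tag{3.5}
$$

**Lemma 3.** *If $V_n=p_{n-1}v_n$, then $[v]_m^2\le2\sum_{n=1}^mp_{m-n}(DV_n,v_n)$.*

*Proof.* By (3.3),
$$
DV_n=\delta_{n1}v_1+\sum_{j<n}a_{n-j}p_{j-1}(v_n-v_j).
$$
The same formula applies to $Y_n:=p_{n-1}\|v_n\|^2$. Therefore
$$
2(DV_n,v_n)\ge DY_n+\sum_{j<n}a_{n-j}p_{j-1}\|v_n-v_j\|^2 .
$$
Multiply by $p_{m-n}$, sum over $n$, and use (3.5) and $Y_m\ge0$. ∎

### 3.3 Continuity

The following lemma takes the place of the second inequality in (1.2).

**Lemma 4.** *Let $S>0$, $m=\lceil S\rceil$ and $v_1,\dots,v_m\in H$. Put $V(t):=p_{n-1}v_n$ for $n-1<t\le n$, and $V(t):=0$ for $t\le0$. Let $w:(0,S)\to H$ be continuous and bounded, and set*
$$
\|v\|_*:=\max_n\|v_n\|+\frac{[v]_m}{\omega(S)^{1/2}},\qquad\|w\|_*:=\sup_t\|w(t)\|+\frac{|w|_S}{\omega(S)^{1/2}} .
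$$
*For $i\ge1$, let $\kappa_i$ be a measurable $1$-periodic function with $|\kappa_i|\le k_i\le k\,i^{-1-\alpha}$. Then*
$$
\Bigl|\int_0^S\omega(S-t)\Bigl(\sum_{i\ge1}\kappa_i\,\Delta_iV,\;w\Bigr)dt\Bigr|\le C\Bigl(k+\sum_{i\le S/4}i^\alpha k_i\Bigr)\,\omega(S)\,\|v\|_*\|w\|_* .
$$

*Proof.* We may assume that $\|v\|_*=\|w\|_*=1$. Write $g(t):=\omega(S-t)$, and $v(t):=v_n$ on $(n-1,n]$. In Steps 1 and 2, $\sigma$ is an integer with $1\le\sigma\le S/4$, and $\phi$ is $1$-periodic with $|\phi|\le1$.

*Step 1: second differences.* We claim that
$$
\Bigl|\int_0^Sg\,\phi\,(\Delta_\sigma^2V,w)\,dt\Bigr|\le C\sigma^\alpha\omega(S). \tag{3.6}
$$
Let $Z:=gw$ on $(0,S)$ and $Z:=0$ on $[S,\infty)$. By the periodicity of $\phi$, the integral in (3.6) equals
$$
\int_0^S\phi(t)\,\bigl(\Delta_\sigma V(t),\,Z(t)-Z(t+\sigma)\bigr)\,dt.
$$
We have
$$
\|\Delta_\sigma V(t)\|\le\mathbf 1_{t>\sigma}\,q(t)\|\Delta_\sigma v(t)\|+|\Delta_\sigma q(t)|,
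$$
$$
\|Z(t)-Z(t+\sigma)\|\le\mathbf 1_{t<S-\sigma}\,g(t)\|w(t+\sigma)-w(t)\|+|g(t)-g(t+\sigma)| .
$$
We also have $\|Z(t)-Z(t+\sigma)\|\le g(t)+g(t+\sigma)$. So the left-hand side of (3.6) is at most $T_1+2T_2+T_3$, where
$$
T_1:=\int_0^S|\Delta_\sigma q(t)|\,\bigl(g(t)+g(t+\sigma)\bigr)dt,\qquad T_2:=\int_0^Sq(t)\,|g(t)-g(t+\sigma)|\,dt,
$$
$$
T_3:=\int_\sigma^{S-\sigma}q(t)g(t)\,\|\Delta_\sigma v(t)\|\,\|w(t+\sigma)-w(t)\|\,dt .
$$

Since $q$ and $\omega$ are nonincreasing on $(0,\infty)$,
$$
\int_0^\infty\bigl(|\Delta_\sigma q|+|\Delta_\sigma\omega|\bigr)\,dt\le2\int_0^\sigma(q+\omega)\,dt\le C\sigma^\alpha.
$$
On $(0,S/2)$ we have $g(t)+g(t+\sigma)\le CS^{\alpha-1}$ and $|g(t)-g(t+\sigma)|\le C\sigma S^{\alpha-2}$. On $(S/2,S)$, Lemma 2 gives $q\le CS^{\alpha-1}$ and $|\Delta_\sigma q|\le C\sigma S^{\alpha-2}$. The integrals of $q$, $g$ and $g(\cdot+\sigma)$ over $(0,S)$ are at most $CS^\alpha$. Hence
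$$
T_1+T_2\le C\bigl(\sigma^\alpha S^{\alpha-1}+\sigma S^{2\alpha-2}\bigr)\le C\sigma^\alpha\omega(S).
$$

To estimate $T_3$, fix $t\in(\sigma,S-\sigma)$. For $t<s<t+\sigma$ we have $\omega(t)\le2\omega(s)$ and $g(t)\le g(s)\le g(t+\sigma)$. Inserting $w(s)$ and averaging over $s$, we get
$$
\begin{aligned}
\omega(t)g(t)\|w(t+\sigma)-w(t)\|^2\le\frac4\sigma\int_t^{t+\sigma}\Bigl[\,&\omega(t)g(s)\|w(s)-w(t)\|^2\\
&+\omega(s)g(t+\sigma)\|w(t+\sigma)-w(s)\|^2\Bigr]ds .
\end{aligned}
$$
Since $1/\sigma\le C\sigma^\alpha\nu(r)$ for $0<r<\sigma$, and $q\le C\omega$, integration in $t$ yields
$$
\int_\sigma^{S-\sigma}q\,g\,\|w(t+\sigma)-w(t)\|^2dt\le C\sigma^\alpha|w|_S^2 . \tag{3.7}
$$

For the factor containing $v$, let $n=\lceil t\rceil$ and $n-\sigma<j\le n$. Then $q(t)\le p_{j-1}\le p_{n-\sigma-1}$. Moreover $1+m-j\le3(S-t)$, so that $g(t)\le Cp_{m-j}\le Cp_{m-n}$. Averaging over $j$ gives
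$$
q(t)g(t)\|v_n-v_{n-\sigma}\|^2\le\frac C\sigma\sum_{j=n-\sigma+1}^n\Bigl[p_{n-\sigma-1}p_{m-j}\|v_j-v_{n-\sigma}\|^2+p_{j-1}p_{m-n}\|v_n-v_j\|^2\Bigr].
$$
Since $1/\sigma\le C\sigma^\alpha a_i$ for $1\le i\le\sigma$, we obtain
$$
\int_\sigma^{S-\sigma}q\,g\,\|\Delta_\sigma v\|^2dt\le C\sigma^\alpha[v]_m^2 . \tag{3.8}
$$
By (3.7), (3.8) and the Cauchy–Schwarz inequality, $T_3\le C\sigma^\alpha\omega(S)$. This proves (3.6).

*Step 2: first differences.* Following Marchaud [19], we iterate the identity $\Delta_\sigma=\frac12\Delta_\sigma^2+\frac12\Delta_{2\sigma}$. Choose $J\ge0$ so that $\rho:=2^J\sigma\in(S/8,S/4]$. Then
$$
\Delta_\sigma=\sum_{j=0}^{J-1}2^{-j-1}\Delta_{2^j\sigma}^2+2^{-J}\Delta_\rho .
$$
We apply (3.6) to each term of the sum. The series $\sum_j2^{-j(1-\alpha)}$ converges because $\alpha<1$. For the last term,
$$
2^{-J}\int_0^Sg\,\|\Delta_\rho V\|\,dt\le C\,\frac\sigma S\bigl(\omega_{2\alpha}(S)+\omega_{2\alpha}(S-\rho)\bigr)\le C\sigma^\alpha\omega(S).
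$$
Therefore
$$
\Bigl|\int_0^Sg\,\phi\,(\Delta_\sigma V,w)\,dt\Bigr|\le C\sigma^\alpha\omega(S). \tag{3.9}
$$

*Step 3: summation.* For $i\le S/4$, use (3.9) with $\sigma=i$ and $\phi=\kappa_i/k_i$. For the remaining indices and $0<t<S$,
$$
\sum_{i>S/4}k_i\|\Delta_iV(t)\|\le Ck\Bigl(S^{-\alpha}q(t)+S^{-1-\alpha}\sum_{i\ge1}q(t-i)\Bigr)\le Ck\bigl(S^{-\alpha}\omega(t)+S^{-1}\bigr).
$$
The integral of the right-hand side against $g$ is at most $Ck\,\omega(S)$. ∎

## 4 Error estimates

Let $u_0\in\overline{D(A)}$ and $f\in W^{1,1}(0,T;H)$, and assume that
$$
\Lambda:=\sup_{0<t\le T}\,t^{1-\alpha}\,\mathcal I^\alpha\|f'\|(t)<\infty .
$$
This holds, for example, if $\|f'(t)\|=O(t^{\gamma-1})$ for some $\gamma>0$. We put $\ell:=1$ for the L1 method, and $\ell:=1+\log N$ for any other method satisfying (2.2).

Replacing $u(t)$, $A$ and $f(t)$ by $u(\tau t)$, $\tau^\alpha A$ and $\tau^\alpha f(\tau t)$ changes the step size to $1$, the final time to $N$, and $\Lambda$ to $\tau^\alpha\Lambda$. In Sections 4.1–4.4 we therefore take $\tau=1$. We write
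$$
z:=U_1-u_0,\qquad K:=\|z\|+\Lambda .
$$

### 4.1 An auxiliary problem

The initial value need not belong to $D(A)$, but $U_1$ does. We take $U_1$ as a new initial value and move the difference into the source. Define
$$
\tilde U_0:=U_1,\qquad \xi_0:=\xi_1,\qquad \tilde f_0:=\tilde f_1,
$$
$$
\tilde U_n:=U_n,\qquad \tilde f_n:=f(n)-b_{n-1}z,\qquad V_n:=\tilde U_n-\tilde U_{n-1}\qquad(n\ge1).
$$
Then (2.1) becomes
$$
\sum_{j=1}^nb_{n-j}V_j+\xi_n=\tilde f_n,\qquad\xi_n\in A\tilde U_n,\qquad0\le n\le N. \tag{4.1}
$$
Let $\tilde U$, $\Xi$ and $\tilde f$ be the piecewise linear interpolants of $\tilde U_n$, $\xi_n$ and $\tilde f_n$. Let $\tilde u=U_1+\mathcal I^\alpha(\tilde f-\eta)$, with $\eta\in A\tilde u$, be the strong solution for the data $(U_1,\tilde f)$.

**Lemma 5.** *For $1\le m\le N$ and $0<t\le N$,*
$$
\sum_{n=1}^mp_{m-n}\|\tilde f_n-\tilde f_{n-1}\|\le CKp_{m-1}, \tag{4.2}
$$
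$$
\|(u-\tilde u)(t)\|+\|(U-\tilde U)(t)\|\le CK\omega(t). \tag{4.3}
$$

*Proof.* Let $d_n:=\int_{n-1}^n\|f'\|\,ds$. By (3.4) and Lemma 2,
$$
\sum_{n=1}^mp_{m-n}d_n\le C\,\mathcal I^\alpha\|f'\|(m)\le C\Lambda p_{m-1}. \tag{4.4}
$$
We have $\tilde f_1=\tilde f_0$, and $\|\tilde f_n-\tilde f_{n-1}\|\le d_n+a_{n-1}\|z\|$ for $n\ge2$. By (3.3), $\sum_{n=2}^mp_{m-n}a_{n-1}\le b_0p_{m-1}$. This proves (4.2).

Write $\tilde f=\check f-\check b\,z$, where $\check f$ and $\check b$ interpolate $f(n)$ and $b_{n-1}$ at the integers $n\ge1$ and are constant on $[0,1]$. By (3.2),
$$
\|u-\tilde u\|\le\mathcal I^\alpha\|f-\check f\|+\|z\|\,\mathcal I^\alpha|\omega_{1-\alpha}-\check b| .
$$
On $(n-1,n]$ we have $\|f-\check f\|\le d_n$. So the first term is at most $C\Lambda\omega(t)$, by (3.4) and (4.4).

By (2.2), $|\omega_{1-\alpha}-\check b|(s)\le C\min\{s^{-\alpha},s^{-1-\alpha}\}$. Splitting the convolution at $s=t/2$ shows that the second term is at most $C\|z\|\omega(t)$. The resulting bound holds for every $t>0$, by continuity. Finally, $U-\tilde U$ vanishes for $t\ge1$ and has norm at most $\|z\|$ on $[0,1]$. ∎

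### 4.2 The equation of the error

Let $V(t):=V_n$ on $(n-1,n]$ and $V(t):=0$ for $t\le0$. Define
$$
\epsilon_n:=(\xi_n-\xi_{n-1},V_n),
$$
which is nonnegative because $A$ is monotone. We measure the effect of interpolation on monotonicity by $\epsilon_n$, in the spirit of [21].

**Lemma 6.** *The error $e:=\tilde u-\tilde U$ satisfies $e=\mathcal I^\alpha F$ with $F\in L^\infty(0,N;H)$, and*
$$
(F,e)\le\frac{\epsilon_n}4+\Bigl(\sum_{i\ge1}\kappa_i\,\Delta_iV,\;e\Bigr)\quad\text{a.e. in }(n-1,n). \tag{4.5}
$$
*The functions $\kappa_i$ are $1$-periodic and satisfy $|\kappa_i|\le Ci^{-1-\alpha}$. For the L1 method, $|\kappa_i|\le Ci^{-2-\alpha}$.*

*Proof.* Let $t=n-1+\theta$ with $0<\theta\le1$, and put $B(x):=\omega_{2-\alpha}(x)-\omega_{2-\alpha}(x-1)$. Set $b_{-1}=\beta_{-1}:=0$. Direct integration and (4.1) give, respectively,
$$
\partial^\alpha(\tilde U-U_1)(t)=\sum_{i\ge0}B(i+\theta)\,V(t-i),
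$$
$$
(\tilde f-\Xi)(t)=\sum_{i\ge0}\bigl(\theta b_i+(1-\theta)b_{i-1}\bigr)V(t-i).
$$
Hence $e=\mathcal I^\alpha F$, where
$$
F=-(\eta-\Xi)-\sum_{i\ge0}\kappa_i\,V(\cdot-i),\qquad\kappa_i(t):=B(i+\theta)-\theta b_i-(1-\theta)b_{i-1}.
$$

For the L1 method, $b_i=B(i+1)$, so $\kappa_i$ is the error of linear interpolation of $B$ on $[i,i+1]$. Since $B''(x)=O(x^{-2-\alpha})$, this gives $|\kappa_i|\le C(1+i)^{-2-\alpha}$. Moreover, as $j\to\infty$,
$$
\sum_{i=0}^j\kappa_i=\omega_{2-\alpha}(j+\theta)-\theta\,\omega_{2-\alpha}(j+1)-(1-\theta)\,\omega_{2-\alpha}(j)\to0 .
$$
For another method, $\kappa_i$ changes by $\theta(\beta_i-b_i)+(1-\theta)(\beta_{i-1}-b_{i-1})$. By (2.2), these changes are $O(i^{-1-\alpha})$ and sum to zero. In every case $\sum_{i\ge0}\kappa_i=0$, and therefore
$$
F=-(\eta-\Xi)+\sum_{i\ge1}\kappa_i\,\Delta_iV.
$$
Finally, monotonicity gives
$$
0\le\theta\,(\eta-\xi_n,\tilde u-\tilde U_n)+(1-\theta)(\eta-\xi_{n-1},\tilde u-\tilde U_{n-1})=(\eta-\Xi,e)+\theta(1-\theta)\epsilon_n ,
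$$
and (4.5) follows. ∎

### 4.3 A bound for the increments

**Lemma 7.** *Let $v_n:=V_n/p_{n-1}$. For $1\le m\le N$,*
$$
\|V_m\|\le\sum_{n=1}^mp_{m-n}\|\tilde f_n-\tilde f_{n-1}\|, \tag{4.6}
$$
$$
\|v_m\|\le CK,\qquad[v]_m^2+2\sum_{n=1}^mp_{m-n}\frac{\epsilon_n}{p_{n-1}}\le CK^2p_{m-1}. \tag{4.7}
$$

*Proof.* Subtracting two consecutive equations in (4.1), we get
$$
DV_n+(\xi_n-\xi_{n-1})=\tilde f_n-\tilde f_{n-1}. \tag{4.8}
$$
Take the inner product with $V_n$ and use $\epsilon_n\ge0$. This gives
$$
b_0\|V_n\|-\sum_{j<n}a_{n-j}\|V_j\|\le\|\tilde f_n-\tilde f_{n-1}\|,
$$
which also holds trivially if $V_n=0$. Now (4.6) follows from (3.5), applied to the sequence $\|V_n\|$. Together with (4.2), it gives $\|v_m\|\le CK$.

Next take the inner product of (4.8) with $2p_{m-n}v_n$ and sum over $n$. By Lemma 3, the left-hand side of the second inequality in (4.7) is at most
$$
2\sum_{n=1}^mp_{m-n}\|\tilde f_n-\tilde f_{n-1}\|\,\|v_n\|.
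$$
By (4.2), this is at most $CK^2p_{m-1}$. ∎

### 4.4 A first error bound

**Lemma 8.** *For $0<t\le N$, we have $\|(\tilde u-\tilde U)(t)\|\le C\ell K\omega(t)$.*

*Proof.* The function $w:=e/\omega$ is continuous and bounded on $(0,N]$. Let $W:=\sup\|w\|$. Fix $S\in(0,N]$, and put $m:=\lceil S\rceil$ and $X:=|w|_S/\omega(S)^{1/2}$. By Lemma 1(ii), $X$ is finite. That lemma and (4.5) give
$$
\omega(S)\bigl(\|w(S)\|^2+X^2\bigr)\le\frac12\sum_{n=1}^m\epsilon_n\int_{n-1}^n\frac{\omega(S-t)}{\omega(t)}\,dt+2\int_0^S\omega(S-t)\Bigl(\sum_{i\ge1}\kappa_i\Delta_iV,\,w\Bigr)dt .
$$
By (3.4) and (4.7), the first term on the right is at most
$$
C\sum_{n=1}^mp_{m-n}\frac{\epsilon_n}{p_{n-1}}\le CK^2p_{m-1}\le CK^2\omega(S).
$$
We apply Lemma 4 to the second term. By (4.7), $\|v\|_*\le CK$. By Lemma 6, we can choose the $k_i$ so that $k+\sum_{i\le S/4}i^\alpha k_i\le C\ell$. Thus
$$
\|w(S)\|^2+X^2\le CK^2+C\ell K\,(W+X).
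$$
Young's inequality removes $X$ and gives $\|w(S)\|^2\le C\ell^2K^2+\frac12W^2$. Taking the supremum over $S$, we obtain $W\le C\ell K$. ∎

### 4.5 The error estimates

We return to a general step size.

**Theorem 1.** *Let $A$ be maximal monotone, let $u_0\in\overline{D(A)}$, and let $f\in W^{1,1}(0,T;H)$ with $\Lambda<\infty$. Assume (2.2). Then*
$$
\|u(t)-U(t)\|\le C\,\ell\,\tau\,t^{\alpha-1}\bigl(\tau^{-\alpha}\|U_1-u_0\|+\Lambda\bigr),\qquad0<t\le T, \tag{4.9}
$$
*where $\ell=1$ for the L1 method and $\ell=1+\log N$ otherwise. The constant $C$ depends only on $\alpha$ and the weights. In particular, with $\Lambda_0:=\Lambda+\|f(0)\|$, the following estimates hold.*

(i) *If $u_0\in D(A)$, then*
$$
\|u(t)-U(t)\|\le C\ell\,\tau\,t^{\alpha-1}\bigl(\operatorname{dist}(f(0),Au_0)+\Lambda\bigr).
$$

(ii) *If $A=\partial\Phi$ with $\Phi\ge0$, and $u_0\in D(\Phi)$, then*
$$
\|u(t)-U(t)\|\le C\ell\,t^{\alpha-1}\bigl(\tau^{1-\alpha/2}\Phi(u_0)^{1/2}+\tau\Lambda_0\bigr).
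$$

(iii) *If $0\in A0$, then for every $u_0\in\overline{D(A)}$,*
$$
\|u(t)-U(t)\|\le C\ell\,t^{\alpha-1}\bigl(\tau^{1-\alpha}\|u_0\|+\tau\Lambda_0\bigr).
$$

*Proof.* For $\tau=1$, estimate (4.9) is the sum of (4.3) and Lemma 8. Undoing the scaling gives the general case.

With $\mu=\tau^\alpha/b_0$, we have $U_1=J_\mu(u_0+\mu f(\tau))$. Also,
$$
\|f(\tau)-f(0)\|\le\int_0^\tau\|f'\|\,ds\le\Gamma(\alpha)\Lambda.
$$
If $\xi\in Au_0$, then $u_0=J_\mu(u_0+\mu\xi)$. Since $J_\mu$ is nonexpansive, $\|U_1-u_0\|\le\mu\|f(\tau)-\xi\|$, and (i) follows.

In general, $\|U_1-u_0\|\le\|u_0-J_\mu u_0\|+\mu\|f(\tau)\|$. In case (ii), the subgradient inequality at $J_\mu u_0$ gives
$$
\|u_0-J_\mu u_0\|^2\le\mu\bigl(\Phi(u_0)-\Phi(J_\mu u_0)\bigr)\le\mu\,\Phi(u_0).
$$
In case (iii), the map $I-J_\mu$ is nonexpansive and vanishes at $0$, so $\|u_0-J_\mu u_0\|\le\|u_0\|$. ∎

For the L1 method, (i) gives order $\alpha$ uniformly over the nodes and order one at every fixed positive time. Estimate (ii) gives the order $\alpha/2$ of [15] at the first nodes, and the higher order $1-\alpha/2$ at every fixed positive time.

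## 5 Sharpness and Lipschitz perturbations

### 5.1 The rates cannot be improved

One family of gradient flows in the plane attains all three bounds.

**Proposition 2.** *Assume (2.2). Let $H=\mathbb R^2$, $f=0$, $u_0=(2,-1)$ and $A=\nabla\Phi$, where*
$$
\Phi(x,y):=\frac{b_0}{2\tau^\alpha}\bigl(x^2+(x+y)_+^2\bigr).
$$
*Then, for every $n\ge1$,*
$$
\|u(t_n)-U_n\|\ge c\,t_n^{\alpha-1}\max\bigl\{\tau\|Au_0\|,\ \tau^{1-\alpha/2}\Phi(u_0)^{1/2},\ \tau^{1-\alpha}\|u_0\|\bigr\}.
$$

*Proof.* Each of the three quantities in braces is a constant multiple of $\tau^{1-\alpha}$. After scaling to $\tau=1$, it suffices to show that $\|u(n)-U_n\|\ge c\,n^{\alpha-1}$.

Define $x_0:=2$ and
$$
2b_0x_n=\sum_{j=1}^{n-1}a_{n-j}x_j+b_{n-1}x_0 .
$$
The coefficients on the right are nonnegative and sum to $b_0$. By induction, $0\le x_n\le1$ for $n\ge1$. Hence $(x_n-1)_+=0$, and $U_n=(x_n,-1)$ solves (2.1).

The exact solution $u=(x,y)$ satisfies $y+1=-b_0\,\mathcal I^\alpha(x+y)_+$. It is continuous and $x(0)+y(0)=1$, so
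$$
c_*:=b_0\int_0^1(x+y)_+\,ds>0.
$$
Since $\omega$ is decreasing, $|y(n)+1|\ge c_*\,\omega(n)$. ∎

For linear self-adjoint problems, the L1 method is of first order at positive times for all $u_0\in H$ [9]. Proposition 2 shows that no such estimate holds uniformly over convex energies.

The condition $\alpha<1$ is also essential. Take $\alpha=1$, $H=\mathbb C$, $Au=\mathrm i\sqrt N\,u$, $f=0$, $u_0=1$ and $\tau=1/N$. Then $|u(1)|=1$, whereas the backward Euler method gives
$$
|U_N|=(1+1/N)^{-N/2}\le2^{-1/2}.
$$
The error is thus bounded below, although $\tau\|Au_0\|=N^{-1/2}$. For fixed $N$, the exact and L1 solutions of order $\alpha$ tend to these solutions as $\alpha\to1$. Therefore the constant in Theorem 1(i) must tend to infinity as $\alpha\to1$, as does the one in (1.2).

### 5.2 Lipschitz perturbations

Let $G:H\to H$ be Lipschitz continuous with constant $L$, and consider
$$
\partial^\alpha(u-u_0)+Au\ni f+G(u). \tag{5.1}
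$$
This covers, for example, the fractional Allen–Cahn equation with a quartic, logarithmic or double-obstacle potential. By (3.2) and the contraction principle, (5.1) has a unique solution in $C([0,T];H)$.

**Theorem 2.** *Under the assumptions of Theorem 1, let $u$ solve (5.1), and let $U$ be given by (2.1) with right-hand side $f(t_n)+G(U_{n-1})$. Then (4.9) holds with a constant that depends, in addition, on $LT^\alpha$. No restriction on $\tau$ is needed.*

*Proof.* Scale to $\tau=1$, which leaves $LT^\alpha$ unchanged. Let $C_L$ denote constants that may depend on this number. If a bounded function $y\ge0$ satisfies $y\le B\omega+CL\,\mathcal I^\alpha y$, then iteration gives
$$
y\le B\sum_{j\ge0}(CL)^j\omega_{(j+1)\alpha}\le C_LB\,\omega . \tag{5.2}
$$
Extend $U$ by $u_0$ to negative times, and set $f^\sharp(t):=f(t)+G(U(t-1))$. Then $U$ solves the unperturbed scheme with source $f^\sharp$. Keep $K=\|U_1-u_0\|+\Lambda$, with $\Lambda$ computed from $f$. By (4.6) and the proof of (4.2),
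$$
\|U_m-U_{m-1}\|\le CKp_{m-1}+L\sum_{n=2}^mp_{m-n}\|U_{n-1}-U_{n-2}\| ,
$$
and this is trivially true for $m=1$. By Lemma 2, it implies
$$
\|U'\|\le CK\omega+CL\,\mathcal I^\alpha\|U'\|.
$$
Using (5.2) and the fact that $U'$ is piecewise constant, we obtain
$$
\|U(t)-U(t-1)\|\le\|U'(t)\|+\|U'(t-1)\|\le C_LK\omega(t). \tag{5.3}
$$
Consequently, the quantity $\Lambda$ computed from $f^\sharp$ is at most $C_LK$.

Let $u^\sharp$ solve (1.1) with source $f^\sharp$. Theorem 1 gives $\|u^\sharp-U\|\le C_L\ell K\omega$. By (3.2) and (5.3),
$$
\|u-u^\sharp\|\le L\,\mathcal I^\alpha\|u-U(\cdot-1)\|\le L\,\mathcal I^\alpha\|u-U\|+C_LK\omega .
$$
Adding these two bounds and applying (5.2) to $y=\|u-U\|$ completes the proof. ∎

## 6 Summary and concluding remarks

We have found the sharp rates of convergence of the L1 method with uniform steps for sub-diffusion problems governed by maximal monotone operators. For data in $D(A)$, the bound is the same as in the linear case. The constants do not depend on $A$ or $H$. The estimates therefore apply, uniformly in the mesh size, to every finite element or HDG semi-discretization whose spatial operator is maximal monotone.

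Several questions are not settled here. The proof of Lemma 7 uses the translation invariance of the time grid, so graded meshes need a further argument. We do not know whether the logarithm is necessary for the Grünwald–Letnikov method and the rectangle rule. For subdifferentials, the results of [21, 22] suggest that the constant can be taken independent of $\alpha$ as $\alpha\to1$, but our proof does not give this.
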